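\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SW}{\mathcal{SW}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PD}{PD}

\begin{document}

\title[Smallest exotic 4-manifolds with free abelian $\pi_1$]{Exotic 4-manifolds with free abelian fundamental group and least possible Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57R55; Secondary 57K40, 57K41}

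\begin{abstract}
We show that the symmetric square of a closed surface of genus $g\geq 3$ has infinitely many irreducible smooth structures with pairwise non-diffeomorphic universal covers. For odd $g$, no closed oriented 4-manifold with fundamental group $\Z^{2g}$ has smaller Euler characteristic. For even $g$, the minimum is missed by one. All these smooth structures become standard after one stabilization. They are obtained by knot surgery on a null-homologous torus whose lifts to the universal cover are essential, and their homeomorphism type is determined by an explicit s-cobordism.
\end{abstract}

\maketitle

\section{Introduction.}

How small can an exotic 4-manifold with a given fundamental group be? For trivial and finite cyclic groups this question has a long history; see \cite{FPS} and, for recent progress, \cite{Baykur}. Torus surgeries also give small examples with free abelian fundamental group \cite{BK, Torres}. Bais--Torres--Zuddas \cite{BTZ} identified the homeomorphism types of such examples for the groups $\Z$ and $\Z^2$ by computing equivariant intersection forms, and showed that one stabilization makes their examples diffeomorphic. Their manifolds split topologically as the sum of $S^1\times S^3$ or $T^2\times S^2$ with a simply connected manifold of second Betti number at least five.

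For each group there is an absolute limit to how far one can go, namely the least Euler characteristic of any closed oriented 4-manifold with that group \cite{HW}. Kirk--Livingston \cite{KL} computed it for $\Z^n$. At this limit almost no homology is represented by spheres, so the tori that are normally used to change a smooth structure are missing (Remark \ref{rem:notori}). In large rank there is also no classification theorem like those used in \cite{BTZ}.

We reach the limit in every rank $n\geq 6$ with $n\equiv 2 \pmod 4$, and we come within one of it in all other even ranks $n\geq 6$. The underlying manifold is the symmetric square $\Sym^2(\Sigma_g)$ of a closed Riemann surface of genus $g$. As far as we know, no exotic smooth structure on it had been constructed for any $g\geq 3$.

\begin{thm}\label{thm:A}
Let $g\geq 3$. There is an infinite collection $\{X_p: p\geq 0\}$ of closed smooth oriented 4-manifolds, with $X_0=\Sym^2(\Sigma_g)$, that has the following properties.
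\begin{enumerate}
\item Each $X_p$ is irreducible, and it is both smoothly s-cobordant and homeomorphic to $X_0$. In particular,
\[\pi_1(X_p)\cong \Z^{2g},\qquad \chi(X_p)=(g-1)(2g-3).\]
\item The universal covers of the $X_p$ are pairwise non-diffeomorphic, even if orientations are ignored.
\item For every $p$ there is a diffeomorphism
\[X_p\#(S^2\times S^2)\cong X_0\#(S^2\times S^2).\]
\item For $p>0$, the manifold $X_p$ has no symplectic structure with either orientation, but it has a symplectic double cover.
\end{enumerate}
If $g$ is odd, then $\chi(X_p)$ is the least Euler characteristic of any closed oriented topological 4-manifold with fundamental group $\Z^{2g}$. If $g$ is even, it exceeds that minimum by at most one.
\end{thm}

For $g=3$ the examples have group $\Z^6$, Euler characteristic six and signature minus two. These are the invariants of the symplectic manifold on which the main surgeries of \cite{BTZ} are performed. Item (2) shows that the smooth structures stay distinct in every covering space, which has the following consequence.

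\begin{cor}\label{cor:B}
Every smooth ample divisor in a complex abelian threefold admits infinitely many smooth structures.
\end{cor}

The first three items of Theorem \ref{thm:A}, apart from irreducibility, come from a general criterion. Let $T\subset X$ be an embedded 2-torus with a framing of its normal bundle. Write $a,b\subset\partial\nu(T)$ for the push-offs of two simple loops that generate $\pi_1(T)$. We call $T$ \emph{admissible} if
\begin{enumerate}
\item[(a)] the loop $a$ is null-homotopic in the complement of $T$;
\item[(b)] the loop $b$ is null-homotopic in $X$;
\item[(c)] a lift of $T$ to the universal cover $\widetilde X$ has non-zero intersection number with some class in $H_2(\widetilde X)$.
\end{enumerate}
An admissible torus may be null-homologous in $X$, and its meridian may have infinite order in the fundamental group of its complement.

\begin{thm}\label{thm:C}
Let $X$ be a closed symplectic 4-manifold with $b_2^+(X)>1$ and free abelian fundamental group. If $X$ contains an admissible torus, then it has infinitely many smooth structures with pairwise non-diffeomorphic universal covers. Each of them is smoothly s-cobordant to $X$, and its sum with $S^2\times S^2$ is diffeomorphic to $X\#(S^2\times S^2)$.
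\end{thm}

\begin{remark}
The construction is the knot surgery of Fintushel--Stern \cite{FS}. Several other ingredients have precedents. Smooth structures were distinguished by Seiberg--Witten invariants of covers in \cite{FScover}, and null-homologous tori that become essential in a branched cover are used in \cite{FSS}. The idea of building an s-cobordism from a ribbon concordance times a circle is due to Kim \cite{Kim}, who used it for complements of surfaces. Genus bounds distinguish open 4-manifolds in \cite{Gompf17}, and products of curves in $\Sym^2(\Sigma_3)$ are surgered in \cite{FPS}. Our starting point is the observation that a product of two \emph{separating} curves in a symmetric square is admissible.
\end{remark}

\begin{remark}
Our results do not cover all ranks. We say nothing about the minimum in odd rank, and we miss it by one when the rank is divisible by four. The method also does not apply to $S^1\times S^3$, $T^2\times S^2$ or $T^4$, which contain no admissible torus. We make no use of the exotic 4-spheres announced in \cite{OpenAI}. In fact, the $X_p$ remain pairwise distinct after summing them with arbitrary homotopy spheres (Remark \ref{rem:spheres}).
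\end{remark}

Section \ref{sec:prelim} collects the results that we quote and the basic topology of symmetric squares. The admissible torus is constructed in Section \ref{sec:torus}. Section \ref{sec:homeo} determines the homeomorphism type of the surgered manifolds, and Section \ref{sec:stab} treats their stabilization. The universal covers are distinguished in Section \ref{sec:genus}, and symplectic structures are discussed in Section \ref{sec:symp}. The proofs are assembled in Section \ref{sec:proof}.

Manifolds are smooth, connected and oriented unless we say otherwise. Homology has integer coefficients when none are shown.

\section{Preliminary results and construction tools.}\label{sec:prelim}

\subsection{A lower bound for the Euler characteristic}
The next lemma is contained in \cite{KL}. We include its short proof.

\begin{lemma}\label{lem:bound}
Let $Y$ be a closed oriented topological 4-manifold with $\pi_1(Y)\cong\Z^n$. Then $b_2(Y)\geq\binom n2$, and the inequality is strict if $\binom n2$ is odd.
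\end{lemma}

\begin{proof}
Hopf's exact sequence
\begin{equation}\label{eq:hopf}
\pi_2(Y)\longrightarrow H_2(Y)\longrightarrow H_2(\Z^n)\longrightarrow 0
\end{equation}
gives the inequality. The group $H_2(Y)$ is torsion-free because $H_1(Y)$ is. So if equality holds, then $H^2(Y)$ is generated by products of classes of degree one. Each such product has square zero. The intersection form is therefore even and unimodular, and hence has even rank.
\end{proof}

\subsection{Symmetric squares}\label{sec:sym}
For a Riemann surface $F$, the symmetric square $\Sym^2(F)$ is a smooth complex surface. We write its points as divisors $u+v$. If $F$ is connected, then
\begin{equation}\label{eq:pi1}
\pi_1(\Sym^2(F))\cong H_1(F),
\end{equation}
and the quotient map $F\times F\to \Sym^2(F)$ sends a pair of loops to the sum of their homology classes.

The surface $\Sym^2(\Sigma_g)$ is projective, and its diffeomorphism type does not depend on the complex structure of $\Sigma_g$. By Macdonald \cite{Mac}, its Betti numbers are
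\begin{equation}\label{eq:betti}
b_2^+=g^2-g+1,\qquad b_2^-=g^2,\qquad b_2=\binom{2g}{2}+1 .
\end{equation}
Its canonical class is $\theta+(g-3)\eta$, where $\theta$ is pulled back from the Jacobian and $\eta$ is dual to the curve $u_0+\Sigma_g$.

From now on we take $\Sigma_g$ to be hyperelliptic, with involution $\iota$. Then
\[R=\{u+\iota(u): u\in\Sigma_g\}\subset\Sym^2(\Sigma_g)\]
is a smooth rational curve with $\theta\cdot R=0$ and $\eta\cdot R=1$. The adjunction formula gives $R\cdot R=1-g$.

\begin{lemma}\label{lem:irr}
Let $g\geq3$. The spherical classes in $H_2(\Sym^2(\Sigma_g))$ are the multiples of $[R]$. Every smooth 4-manifold homeomorphic to $\Sym^2(\Sigma_g)$ is irreducible.
\end{lemma}

\begin{proof}
By \eqref{eq:hopf} and \eqref{eq:betti}, the spherical classes form a subgroup of rank one. It contains $[R]$, which is primitive since $\eta\cdot R=1$. This proves the first claim.

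The group $\Z^{2g}$ is not a non-trivial free product, so in any connected sum decomposition one summand is simply connected. Its second homology is a unimodular sublattice of $\Z[R]$. Since $|R\cdot R|\geq2$, this sublattice is zero and the summand is a homotopy sphere.
\end{proof}

\begin{remark}\label{rem:notori}
If a torus in $\Sym^2(\Sigma_g)$ is not $\pi_1$-injective, then its class maps to zero in $H_2(\Z^{2g})$ and is a multiple of $[R]$. So every homologically essential torus of square zero is $\pi_1$-injective. In particular, there is no cusp or fishtail neighbourhood with an essential fiber.
\end{remark}

\subsection{Knot surgery}\label{sec:knot}
Let $T\subset X$ be a framed torus with push-offs $a,b$ and meridian $\mu_T$. Write $X_T$ for the complement of its open tubular neighbourhood. Let $J\subset S^3$ be a knot with exterior $E(J)$, meridian $\mu_J$ and Seifert longitude $\lambda_J$. Set
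\[X_J=X_T\cup\bigl(S^1\times E(J)\bigr),\]
where the gluing identifies $\mu_J$ with $a$, the factor $S^1$ with $b$, and $\lambda_J$ with $\mu_T$. For the unknot $U$ we have $X_U=X$.

A degree one map $E(J)\to E(U)$ that preserves the boundary markings identifies the homology and the intersection form of $X_J$ with those of $X$. Under this identification $[T]$ is represented by the parallel torus
\[T'=a\times b\subset\partial X_T\subset X_J .\]

We use the knots
\[J_m=T_{2,2m+1}\,\#\,{-T_{2,2m+1}},\qquad m\geq0,\]
where the minus sign denotes the reversed mirror image. Thus $J_0=U$. Each $J_m$ is fibered, and its symmetrized Alexander polynomial $\Delta_{J_m}(t)$ has highest term $t^{2m}$. For $m\geq 1$ the knot $T_{2,2m+1}$ has bridge number two, so the standard ribbon disk of $J_m$ has two minima and one saddle.

\subsection{Seiberg--Witten invariants}
Let $Y$ be a closed 4-manifold with $b_2^+(Y)>1$ and torsion-free $H^2(Y)$. We record its Seiberg--Witten invariants, without insertion of classes in $H_1(Y)$, as the element
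\[\SW_Y=\sum_{\mathfrak s}\mathrm{SW}_Y(\mathfrak s)\,e^{c_1(\mathfrak s)}\in\Z[H^2(Y)].\]
A class with non-zero coefficient is called basic. The ring $\Z[H^2(Y)]$ is an integral domain, and its units are the monomials $\pm e^k$.

\begin{theorem}\label{thm:SW}
For $Y$ as above, the following hold.
\begin{enumerate}
\item \textup{(Knot surgery formula.)} If $T\subset Y$ is a framed torus with $[T]\neq0$ in $H_2(Y;\R)$, then
\[\SW_{Y_J}=\pm\,\SW_Y\cdot\Delta_J\bigl(e^{2\PD[T]}\bigr).\]
\item \textup{(Adjunction inequality \cite{KM}.)} If $k$ is basic and $S\subset Y$ is a closed connected embedded surface of genus $h\geq1$ with $S\cdot S\geq0$, then
\[2h-2\geq S\cdot S+|k\cdot S|.\]
\item \textup{(Taubes \cite{T1, T2}.)} If $\omega$ is a symplectic form on $Y$ with canonical class $K$, then $e^K$ has coefficient $\pm1$ in $\SW_Y$. Every other basic class $k$ satisfies $k\cdot[\omega]<K\cdot[\omega]$.
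\end{enumerate}
\end{theorem}

Item (1) was first proved by Fintushel--Stern \cite{FS} under additional assumptions on $T$. The version for an arbitrary essential torus follows from Taubes's product formula along essential 3-tori \cite[Theorem 1.1]{T3} and the computation for $S^1\times E(J)$ by Meng--Taubes \cite{MT}.

\subsection{Symplectic constructions}
We need three facts.

\begin{theorem}\label{thm:symp}\leavevmode
\begin{enumerate}
\item \textup{(Perutz \cite{Perutz}.)} Given an area form on $\Sigma_g$ and a neighbourhood of the diagonal in $\Sym^2(\Sigma_g)$, there is a K\"ahler form that is induced by the product form outside that neighbourhood.
\item \textup{(Gompf \cite[Lemma 1.6]{Gompf95}.)} Suppose that disjoint oriented Lagrangian tori in a closed symplectic 4-manifold represent the same non-zero real homology class. Then they are all symplectic for a small perturbation of the form.
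\item \textup{(Fintushel--Stern \cite{FS}.)} Knot surgery with a fibered knot on a framed symplectic torus yields a symplectic manifold. Up to scale, the form is unchanged away from the torus.
\end{enumerate}
\end{theorem}

\section{An admissible torus in the symmetric square.}\label{sec:torus}

Let $g\geq3$ and $X=\Sym^2(\Sigma_g)$. In the sphere $\Sigma_g/\iota$ choose two disjoint disks, each containing three branch points in its interior and none on its boundary. Their preimages $F_1$ and $F_2$ are disjoint once-punctured tori, and the curves $\gamma_i=\partial F_i$ are $\iota$-invariant. The closure $F_0$ of the complement of $F_1\cup F_2$ has genus $g-2\geq1$. Define
\[T=\{u+v: u\in\gamma_1,\ v\in\gamma_2\}\subset X .\]
This is an embedded torus that misses the diagonal. It also misses $R$, because each $\gamma_i$ is $\iota$-invariant. Disjoint annular neighbourhoods of $\gamma_1$ and $\gamma_2$ give it a product framing. We let $a$ and $b$ be the push-offs of $\gamma_1$ and $\gamma_2$, with both points of the divisor pushed into $F_0$.

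Choose classes $x,y,z\in H_1(\Sigma_g)=\pi_1(X)$ represented by non-separating simple loops of $\Sigma_g$ that lie in $F_1$, $F_0$ and $F_2$, respectively, and that form part of a basis. We write the group multiplicatively.

\begin{proposition}\label{prop:torus}
The torus $T$ is null-homologous and admissible. More precisely, let $\widetilde T$ be a lift of $T$ to the universal cover. There is a class $\beta\in H_2(\widetilde X)$ such that
\begin{equation}\label{eq:lambda}
\sum_{h\in\pi_1(X)}(\beta\cdot h\widetilde T)\,h=\pm(1-x)(1-y)^2(1-z).
\end{equation}
\end{proposition}

\begin{proof}
The torus bounds the embedded 3-manifold $F_1\times\gamma_2$. Both $\gamma_1$ and $\gamma_2$ are null-homologous in $\Sigma_g$, so $T$ is $\pi_1$-trivial by \eqref{eq:pi1}. This gives condition (b).

Let $F$ be the interior of $F_1\cup F_0$. No divisor in $\Sym^2(F)$ contains a point of $\gamma_2$, so $\Sym^2(F)$ is disjoint from $T$. The loop $a$ lies in $\Sym^2(F)$. Under \eqref{eq:pi1} it corresponds to $[\gamma_1]\in H_1(F)$, which is zero since $\gamma_1$ bounds $F_1\subset F$. Hence $a$ is null-homotopic in $\Sym^2(F)$. This gives condition (a).

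It remains to prove \eqref{eq:lambda}, which implies condition (c). Pick a base point on $\gamma_1$. Represent $x$ by a based loop in $F_1$, and $y$ by a based loop in $F_0\setminus\gamma_2$, each meeting $\gamma_1$ only at its endpoints. Let $\delta_1$ be a smoothing of their commutator. It is null-homologous, misses $\gamma_2$, and crosses $\gamma_1$ transversely four times with alternating signs.

In the universal abelian cover of $\Sigma_g$, a lift of $\delta_1$ meets the translates of a lift of $\gamma_1$ by $1$, $x$, $xy$ and $y$, in this order. Their equivariant intersection number is therefore
\[\pm(1-x+xy-y)=\pm(1-x)(1-y).\]
In the same way, $z$ and $y$ give a null-homologous loop $\delta_2$ that misses $\gamma_1$. Its equivariant intersection number with $\gamma_2$ is $\pm(1-z)(1-y)$.

Consider the map
\[B\colon S^1\times S^1\to X,\qquad B(s,t)=\delta_1(s)+\delta_2(t).\]
It is trivial on fundamental groups, so it lifts to $\widetilde X$. Since $\delta_1$ misses $\gamma_2$, we have $B(s,t)\in T$ exactly when $\delta_1(s)\in\gamma_1$ and $\delta_2(t)\in\gamma_2$. Near these points $X$ is a product of two open subsets of $\Sigma_g$. So the intersections are transverse and, up to one overall sign, their signs are the products of the signs in the two factors. By \eqref{eq:pi1}, the associated group elements multiply as well. The class $\beta$ of a suitable lift of $B$ thus satisfies \eqref{eq:lambda}.
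\end{proof}

\section{The homeomorphism type.}\label{sec:homeo}

In Sections \ref{sec:homeo}--\ref{sec:genus} we let $X$ be any 4-manifold as in Theorem \ref{thm:C}, with admissible torus $T$ and fundamental group $\pi\cong\Z^n$. We fix $m\geq1$ and write $J=J_m$ until the end of Section \ref{sec:stab}.

Removing a small ball around one minimum of the ribbon disk of $J$ gives a concordance from $U$ to $J$ with one birth and one saddle. Its exterior $W$ is a cobordism from $E(U)$ to $E(J)$ that is a product along the boundary torus and matches meridians and Seifert longitudes. We use three standard properties of $W$; see \cite[Section 6.2]{GS}.
\begin{itemize}
\item Both ends include into $W$ by homology isomorphisms.
\item The group $\pi_1(W)$ is normally generated by the meridian $\mu$.
\item There is a handle decomposition
\begin{equation}\label{eq:W}
W=(E(U)\times I)\cup h^1\cup h^2 .
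\end{equation}
If $\xi$ denotes the generator given by $h^1$, then $h^2$ is attached along a word $\xi^{-1}w\mu^{\pm1}w^{-1}$, where $w$ is a word in $\mu$ and $\xi$.
\end{itemize}
Using the gluing of Section \ref{sec:knot} at every level, form the cobordism
\[Z=(X_T\times I)\cup(S^1\times W)\]
from $X$ to $X_J$.

\begin{proposition}\label{prop:homeo}
The cobordism $Z$ is an s-cobordism, and $X_J$ is homeomorphic to $X$. The piece $S^1\times E(J)$ is $\pi_1$-trivial in $X_J$. A lift of the parallel torus $T'$ to $\widetilde X_J$ has non-zero intersection number with some class in $H_2(\widetilde X_J)$.
\end{proposition}

\begin{proof}
Let $P$ be any of $E(U)$, $E(J)$ and $W$. The group $\pi_1(P)$ is normally generated by the meridian. The meridian is glued to $a$, which is trivial in $\pi_1(X_T)$ by condition (a). So all of $\pi_1(P)$ dies when $S^1\times P$ is glued in. Van Kampen's theorem then gives the same group
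\[\pi_1(X_T)/\langle\!\langle\mu_T\rangle\!\rangle=\pi\]
in all three cases. Hence both ends of $Z$ include by isomorphisms on fundamental groups. By condition (b), the map $\pi_1(S^1\times P)\to\pi$ is trivial.

The preimage of $S^1\times W$ in $\widetilde Z$ is thus a disjoint union of copies of it. By excision,
\[H_*(\widetilde Z,\widetilde X)\cong\Z[\pi]\otimes H_*(S^1\times W,\,S^1\times E(U))=0,\]
and likewise $H_*(\widetilde Z,\widetilde X_J)=0$. So $Z$ is an h-cobordism. It is an s-cobordism because the Whitehead group of $\Z^n$ vanishes \cite{BHS}. Free abelian groups are good, so $Z$ is homeomorphic to $X\times I$ by the s-cobordism theorem of Freedman--Quinn \cite[Theorem 7.1A]{FQ}.

This product structure shows that the isomorphism
\[H_2(\widetilde X)\cong H_2(\widetilde Z)\cong H_2(\widetilde X_J)\]
preserves intersection numbers. Since $T'\times I\subset Z$, it takes the class of a lift of $T$ to the class of a lift of $T'$. The last claim now follows from condition (c).
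\end{proof}

\section{Stabilization.}\label{sec:stab}

For simply connected manifolds, the effect of one stabilization on knot surgery was determined by Akbulut \cite{Akbulut} and Auckly \cite{Auckly}. In our setting it can be read off from $Z$.

\begin{proposition}\label{prop:stab}
There is a diffeomorphism $X_J\#(S^2\times S^2)\cong X\#(S^2\times S^2)$.
\end{proposition}

\begin{proof}
Decompose $S^1$ into a 0-handle and a 1-handle. By \eqref{eq:W}, the cobordism $Z$ is obtained from $X\times I$ by attaching one 1-handle, two 2-handles and one 3-handle. The products of $h^1$ and $h^2$ with the 0-handle of $S^1$ can be attached first.

After the 1-handle is attached, the upper boundary is $X\#(S^1\times S^3)$, with fundamental group $\pi*\langle\xi\rangle$. The next handle is attached along $\xi^{-1}w\mu^{\pm1}w^{-1}$. This word equals $\xi^{-1}$, because $\mu=a$ is trivial in $\pi$. Homotopic embedded circles in a 4-manifold are isotopic, so these two handles cancel. Thus $Z$ has a handle decomposition with a single 2-handle and a single 3-handle.

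Its middle level is obtained from either end by surgery on a circle. Both circles are null-homotopic, since both ends are $\pi_1$-injective in $Z$. The middle level is therefore diffeomorphic to $X\#B$ and to $X_J\#B'$, where $B$ and $B'$ are $S^2$-bundles over $S^2$.

If $\widetilde X$ is spin, then so is $\widetilde Z$, and both bundles must be trivial. Otherwise $w_2$ is non-zero on a spherical class of $X$, and on one of $X_J$. Moving a trivial circle once around such a sphere exchanges its two framings; see \cite[Section 5.2]{GS}. So in this case too we may take $B=B'=S^2\times S^2$.
\end{proof}

\section{Genus bounds in the universal cover.}\label{sec:genus}

\begin{definition}
For an oriented 4-manifold $V$, let $G(V)$ be the least integer $G\geq0$ such that $H_2(V;\Q)$ is spanned by closed connected embedded surfaces of genus at most $G$ and non-negative self-intersection. If there is no such integer, set $G(V)=\infty$.
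\end{definition}

This number is invariant under orientation-preserving diffeomorphisms. Let $V_m$ be the universal cover of $X_{J_m}$, and let $-V_m$ denote the same manifold with the opposite orientation.

\begin{lemma}\label{lem:finite}
For every $m\geq0$, both $G(V_m)$ and $G(-V_m)$ are finite.
\end{lemma}

\begin{proof}
Let $\tau\in H_2(V_m)$ be the class of a lift of $T'$, so that $\tau\cdot\tau=0$. By Proposition \ref{prop:homeo}, or by condition (c) if $m=0$, there is a class $\beta$ with $\beta\cdot\tau\neq0$. For either orientation, some class $v=\beta+j\tau$ with $j\in\Z$ then has positive square.

The ring $\Z[\pi]$ is Noetherian, so $H_2(V_m)$ has finitely many generators $v_1,\dots,v_r$ as a $\Z[\pi]$-module. For large $N$, the classes $v,v_1+Nv,\dots,v_r+Nv$ have positive square and still generate. Represent each of them by a connected embedded surface. The deck translates of these finitely many surfaces span $H_2(V_m;\Q)$ and have bounded genus.
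\end{proof}

\begin{proposition}\label{prop:genus}
For every $m\geq1$ we have $G(V_m)\geq 2m+1$.
\end{proposition}

\begin{proof}
Fix a lift $\widetilde T'\subset V_m$ of $T'$. By Proposition \ref{prop:homeo}, every collection of surfaces that spans $H_2(V_m;\Q)$ contains a surface $S$ with $S\cdot\widetilde T'\neq0$. So it suffices to show that such a surface has genus $h\geq2m+1$ if it is connected and $S\cdot S\geq0$. If $S$ is a sphere we first add a trivial handle to it. We may therefore assume $h\geq1$.

Choose $q$ so large that the compact set $S\cup\widetilde T'$ is disjoint from its translates by all non-trivial elements of the subgroup $q\Z^n\subset\pi$. Then $S\cup\widetilde T'$ embeds in the finite cover
\[Y'=V_m/q\Z^n\]
of $X_{J_m}$, and its intersection numbers are unchanged. Let $Y$ be the corresponding cover of $X$. It is symplectic, it has $b_2^+(Y)>1$, and $H^2(Y)$ is torsion-free because $\pi_1(Y)$ is free abelian.

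The preimage of $T$ in $Y$ consists of $q^n$ disjoint tori $T_1,\dots,T_{q^n}$. Since $S^1\times E(J_m)$ is $\pi_1$-trivial in $X_{J_m}$, the manifold $Y'$ is obtained from $Y$ by knot surgery with $J_m$ on each of them. Identify the homology groups of $Y$ and $Y'$ as in Section \ref{sec:knot}, and number the tori so that $[T_1]$ is the class of the image of $\widetilde T'$. Then $S\cdot T_1\neq0$. The deck group permutes the tori transitively, so each $[T_i]$ is non-zero in real homology. Applying Theorem \ref{thm:SW}(1) to one torus at a time gives
\begin{equation}\label{eq:product}
\SW_{Y'}=\pm\,\SW_Y\prod_{i=1}^{q^n}\Delta_{J_m}\bigl(e^{2\PD[T_i]}\bigr).
\end{equation}
All the factors are non-zero; for $\SW_Y$ this is Theorem \ref{thm:SW}(3).

For a non-zero element $f\in\Z[H^2(Y')]$, let $\operatorname{wd}(f)\geq0$ be the difference between the largest and the smallest value of $k\cdot S$ over the classes $k$ that occur in $f$. The ring is a domain, so
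\[\operatorname{wd}(ff')=\operatorname{wd}(f)+\operatorname{wd}(f').\]
The extreme exponents of $\Delta_{J_m}$ are $\pm2m$. Hence the factor of \eqref{eq:product} with $i=1$ has width $8m\,|S\cdot T_1|\geq 8m$, and so $\operatorname{wd}(\SW_{Y'})\geq8m$. Some basic class $k$ of $Y'$ therefore has $|k\cdot S|\geq4m$. The adjunction inequality gives $2h-2\geq4m$.
\end{proof}

\begin{remark}\label{rem:spheres}
Replace $X_{J_m}$ by its sum with a homotopy sphere. The Seiberg--Witten invariants of its finite covers do not change, so Proposition \ref{prop:genus} still holds. The sum can be formed at a point that misses the images of the surfaces in Lemma \ref{lem:finite}. So the upper bounds given by those surfaces also hold, for every choice of homotopy sphere.
\end{remark}

\section{Symplectic structures.}\label{sec:symp}

We return to $X=\Sym^2(\Sigma_g)$ and the torus $T$ of Section \ref{sec:torus}.

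\begin{proposition}\label{prop:symp}
For $m\geq1$, the manifold $X_{J_m}$ has a symplectic double cover, but it has no symplectic structure with either orientation.
\end{proposition}

\begin{proof}
Choose a character $\ell\colon\pi_1(X)\to\{\pm1\}$ that sends $x$, $y$ and $z$ to $-1$. Let $Y\to X$ and $Y'\to X_{J_m}$ be the associated double covers, and let $T_+,T_-\subset Y$ be the two lifts of $T$. Applying $\ell$ to \eqref{eq:lambda} shows that the image of $\beta$ in $H_2(Y)$ has intersection number $\pm16$ with $[T_+]-[T_-]$. The class $[T_+]+[T_-]$ is the transfer of $[T]=0$. Therefore
\[[T_+]=-[T_-]\neq0\quad\text{in }H_2(Y;\R).\]

By Theorem \ref{thm:symp}(1), there is a symplectic form on $X$ for which $T$ is Lagrangian. Pull it back to $Y$. Applying Theorem \ref{thm:symp}(2) to $T_+$ and to $T_-$ with reversed orientation makes both tori symplectic. The manifold $Y'$ results from knot surgery on these two tori with the fibered knot $J_m$. It is symplectic by Theorem \ref{thm:symp}(3).

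Now suppose that $X_{J_m}$ has a symplectic form compatible with its orientation, and let $\omega$ be its pull-back to $Y'$. Since $T'$ is null-homologous in $X_{J_m}$, we have $[\omega]\cdot[T_+]=0$. Put $t=e^{2\PD[T_+]}$. By Theorem \ref{thm:SW}(1) and the symmetry of the Alexander polynomial,
\[\SW_{Y'}=\pm\,\SW_Y\cdot\Delta_{J_m}(t)^2 .\]
Multiplication by $t$ does not change the pairing with $[\omega]$. So the sum of the terms of $\SW_{Y'}$ on which this pairing is maximal is divisible by $\Delta_{J_m}(t)^2$. By Theorem \ref{thm:SW}(3), that sum is a unit. This is impossible, since $\Delta_{J_m}(t)$ is not a monomial.

Finally, the sphere $R$ misses $T$, so it survives in $X_{J_m}$. For the opposite orientation it has self-intersection $g-1>0$, and $b_2^+=g^2>1$ by \eqref{eq:betti}. Adding a trivial handle to $R$ and applying the adjunction inequality shows that there are no basic classes. By Theorem \ref{thm:SW}(3), there is no symplectic structure for this orientation either.
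\end{proof}

\section{Proofs of the main results.}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Set $m_0=0$. Using Lemma \ref{lem:finite}, choose $m_1<m_2<\cdots$ inductively so that
\[2m_p+1>\max\{G(V_{m_i}),\,G(-V_{m_i})\}\qquad\text{for all } i<p,\]
and define $X_p=X_{J_{m_p}}$. By Proposition \ref{prop:genus}, the universal cover $V_{m_p}$ is not diffeomorphic to $V_{m_i}$ for any $i<p$, with either orientation. Proposition \ref{prop:homeo} provides the s-cobordisms and the homeomorphisms. Proposition \ref{prop:stab} provides the diffeomorphisms after one stabilization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The surface $X=\Sym^2(\Sigma_g)$ is K\"ahler, has $b_2^+>1$, and has fundamental group $\Z^{2g}$. By Proposition \ref{prop:torus} it contains an admissible torus. Let $X_p$ be the manifolds constructed from this torus in the proof of Theorem \ref{thm:C}. That proof gives items (2) and (3), and together with Lemma \ref{lem:irr} it gives item (1). Item (4) is Proposition \ref{prop:symp}.

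By \eqref{eq:betti} we have $b_2(X_p)=\binom{2g}{2}+1$, and hence
\[\chi(X_p)=2-4g+b_2(X_p)=(g-1)(2g-3).\]
The number $\binom{2g}{2}=g(2g-1)$ is odd exactly when $g$ is odd. The final assertions therefore follow from Lemma \ref{lem:bound}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Polarized abelian threefolds of a fixed type, together with a divisor in the class of the polarization, form a family over a connected complex manifold. The singular divisors are parametrized by a proper analytic subset. So all smooth divisors of a fixed type are diffeomorphic.

Every type occurs as the pull-back of a principal polarization under an isogeny onto the Jacobian of a non-hyperelliptic curve of genus three. The theta divisor of this Jacobian is smooth and isomorphic to the symmetric square of the curve; see \cite[Chapters 4, 8 and 11]{BL} for these facts. Hence any smooth ample divisor $D$ in an abelian threefold is diffeomorphic to a finite cover of $\Sym^2(\Sigma_3)$. The corresponding covers of the manifolds $X_p$ with $g=3$ are homeomorphic to $D$. They are pairwise non-diffeomorphic by Theorem \ref{thm:A}(2).
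\end{proof}

\end{document}
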